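# Quantization of vertex algebras with affine symmetry

Claude

*Autonomous unpublished manuscript*

**Abstract.** Abedin and Niu made the vacuum module of the double Yangian of a cotangent Lie algebra into a quantum vertex algebra, and stated three conjectures on quantizing its extensions. We prove that every vertex superalgebra with currents for a quadratic Lie superalgebra has a functorial quantization, at every level and along every unitary classical r-matrix with Casimir residue. In the cotangent case we give a closed formula, which recovers the Abedin–Niu algebra and proves the three conjectures. The currents are needed: we exhibit a quasiclassical vertex algebra with no quantization, answering a question of Etingof and Kazhdan.

## 1. Introduction

Everything is over $\mathbb C$ and $\mathbb Z/2$-graded, with Koszul signs suppressed. Identities over $\mathbb C[[\hbar]]$ are read modulo each power of $\hbar$. Sums, tensor products and induced modules over this ring are completed. We write $Y(z)(u\otimes v)=Y(u,z)v$, and expand $f(a+b)$ in nonnegative powers of $b$.

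### 1.1. Setting

A *quantum vertex algebra* [EK, §§1.3–1.4] is a topologically free $\mathbb C[[\hbar]]$-module $\mathcal V$ with data $Y,T,\mathbf 1$ satisfying the usual vacuum and translation axioms, together with a braiding
$$\mathcal S(z)=1+\hbar s(z)+O(\hbar^2):\mathcal V^{\otimes2}\to\mathcal V^{\otimes 2}\otimes\mathbb C((z)).$$
The braiding satisfies the following axioms.

- It solves the quantum Yang–Baxter equation, $\mathcal S^{21}(-z)=\mathcal S(z)^{-1}$, and $[T\otimes1,\mathcal S]=-\partial_z\mathcal S$.
- *Locality.* The series $Y(z_1)(1\otimes Y(z_2))(\mathcal S(z_1-z_2)(u\otimes v)\otimes w)$ and $Y(v,z_2)Y(u,z_1)w$ agree modulo $\hbar^m$ after multiplication by a power of $z_1-z_2$ that is independent of $w$.
- *Hexagon.* $\mathcal S(z')(Y(z)\otimes1)=(Y(z)\otimes1)\mathcal S^{23}(z')\mathcal S^{13}(z'+z)$.

One calls $\mathcal V$ a *quantization* of $(\mathcal V/\hbar\mathcal V,s)$. A *quasiclassical vertex algebra* is a vertex algebra with an operator $s$ satisfying the classical Yang–Baxter equation and the linearized unitarity, shift and hexagon axioms. Etingof and Kazhdan ask whether every quasiclassical vertex algebra can be quantized [EK, §1.5].

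Let $\mathfrak d$ be a finite-dimensional Lie superalgebra with a nondegenerate invariant form $(\,,)$ and inverse tensor $C=\sum_a x_a\otimes x^a$. All forms are even and supersymmetric. An *r-matrix* will mean an even solution
$$r(u)\in C/u+(\mathfrak d\otimes\mathfrak d)[[u]]$$
of the classical Yang–Baxter equation with $r^{21}(-u)=-r(u)$.

Write $x_n=x\otimes t^n$. A module is *smooth* if each vector is killed by all $x_n$ with $n\gg0$. Suppose that $\mathfrak d[t]$ acts smoothly on a vertex algebra $V$ and that
$$\xi(t)\,Y(z)=Y(z)\bigl(\xi(z+t)\otimes1+1\otimes\xi(t)\bigr).\tag{1}$$
Then $s_r(z)=r(z+t_1-t_2)$ makes $V$ quasiclassical, as in [EK, §1.8].

Call the action *inner* if it comes from a homomorphism $V^\kappa(\mathfrak d)\to V$ from the universal affine vertex algebra. Here $\kappa$ is any invariant form, possibly degenerate. For an inner action, the Borcherds identity gives (1) for all $\xi\in\mathfrak d((t))$, and also
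$$\xi(t-z)\,Y(z)=Y(z)\bigl(\xi(t)\otimes1+1\otimes\xi(-z+t)\bigr).\tag{2}$$

### 1.2. Previous results

Etingof and Kazhdan [EK] quantized $V^\kappa(\mathfrak{sl}_N)$ along rational, trigonometric and elliptic r-matrices, and remarked that this extends to simple Lie algebras. They also treated constant r-matrices and r-matrices with commuting components. The rational types $B,C,D$ are in [BJK]. Lattice vertex algebras, universal affine vertex algebras of Kac–Moody algebras, and their integrable quotients were deformed in [JKLT, Ko].

Abedin and Niu [AN, Theorems 1.4(1), 4.3] treated $\mathfrak d=T^*\mathfrak g=\mathfrak g\ltimes\mathfrak g^*$ at level $\kappa=k(\kappa_0+\ell\kappa_{\mathfrak g})$. Here $\kappa_0$ is the canonical pairing and $\kappa_{\mathfrak g}$ is the Killing form. They made the vacuum module $\mathcal V_{\hbar,k}(\mathfrak d)$ of the double Yangian $\widehat{DY}_{\hbar,\ell}(\mathfrak d)$ into a quantization of $V^\kappa(\mathfrak d)$. Their method applies to vacuum modules of other doubles [AN, Remark 4.9], and they left extensions of the vacuum module as conjectures. The later chiral cotangent Yangians of Zeng [Ze] are ordinary vertex algebras in an independent variable.

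I know of no earlier quantization theorem for an arbitrary $V$ and a nonabelian r-matrix with a pole, and of no earlier answer to the conjectures of [AN] or the question of [EK].

### 1.3. New results

**Theorem A.** *Fix $\mathfrak d$, $r$, $\kappa$ and a Drinfeld associator. For every vertex algebra $V$ with a homomorphism $V^\kappa(\mathfrak d)\to V$, the pair $(V,s_r)$ has a quantization on $V[[\hbar]]$, functorial in $V$. The vacuum, the operator $T$, and the vertex operators of $\mathfrak d[t]$-invariant vectors are undeformed.*

No grading or finiteness is assumed. The theorem covers simple affine vertex algebras at all levels, chiral differential operators on reductive groups, and W-algebras with their residual currents.

In the cotangent case there is a second construction, which uses no associator. The translation and re-expansion maps $\tau_z,\rho_z$ below are recalled in §4.1.

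**Theorem B.** *Let $\mathfrak g$ be a finite-dimensional Lie superalgebra, $\mathfrak d=T^*\mathfrak g$, $r=C/u$ with $C$ inverse to $\kappa_0$, and $\kappa=k(\kappa_0+\ell\kappa_{\mathfrak g})$. For every homomorphism $V^\kappa(\mathfrak d)\to V$, the space $V[[\hbar]]$ is functorially both a level $k$ module over $\widehat{DY}_{\hbar,\ell}(\mathfrak d)$ and a quantization of $(V,s_r)$. For $b$ in the dual Yangian or the polynomial Yangian,*
$$\tau_z(b)\,Y_\hbar(z)=Y_\hbar(z)\,(1\otimes\rho_z)\Delta^{\rm op}(b).\tag{3}$$
*For $V=V^\kappa(\mathfrak d)$ this quantum vertex algebra is $\mathcal V_{\hbar,k}(\mathfrak d)$.*

**Corollary.** *Conjectures 4.19, 4.20 and 4.22 of [AN] hold.*

They concern chiral differential operators on a reductive group, the $\beta\gamma\otimes bc$ system, and the boundary algebras of abelian gauge theories. We recall them in §5.

**Theorem C.** *There is a finitely generated, purely even, commutative vertex algebra $V$ with a smooth $\mathfrak{sl}_2[t]$-action satisfying (1), such that $(V,s_{C/u})$ has no quantization.*

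Thus innerness cannot be dropped from Theorem A, and the question of Etingof and Kazhdan has a negative answer.

We do not compare the algebras of Theorem A with those of Theorem B or of [EK], and we do not treat the qKZ equations of [AN].

Twisting a vertex algebra is an idea from [EK, §§1.6, 1.8] and [Bo]. The proof of Theorem A adapts Ševera's quantization of Lie bialgebras [Še] to coinvariants at several points. The twist in Theorem B is modelled on the meromorphic twist of the cotangent Yangian in [AN0], which follows [GTW].

## 2. Twists

Let $V$ be a vertex algebra. For a set $I$ with $|I|\le3$ put
$$z_{ij}=z_i-z_j,\qquad R_I=\mathbb C[[z_{ij}]][z_{ij}^{-1}]_{i\ne j\in I},\qquad V_I=V^{\otimes I}\otimes R_I.$$
Let $Y_{ij}:V_I\to V_{I\setminus i}((z_{ij}))$ apply $Y(z_{ij})$ to slots $i,j$, put the result in slot $j$, and expand functions at $z_i=z_j+z_{ij}$.

A *twist* is a family $F_{A,B}\in1+\hbar\operatorname{End}_{R_I}(V_I)[[\hbar]]$, indexed by decompositions $I=A\sqcup B$ and compatible with relabelling, with the following properties.

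- **(F1)** $F_{I,\emptyset}=F_{\emptyset,I}=1$. On tensors with $\mathbf 1$ in slot $i$, $F_{A,B}$ acts as $F_{A\setminus i,B\setminus i}$.
- **(F2)** If $i,j$ both lie in $A$ or both lie in $B$, then $F_{A\setminus i,B\setminus i}Y_{ij}=Y_{ij}F_{A,B}$.
- **(F3)** $F_{12,3}F_{1,2}=F_{1,23}F_{2,3}$.

The operator $F_{12,3}$ may have poles at $z_1=z_2$.

**Lemma 1.** *For a twist $F$ and $z=z_{12}$, the operators*
$$Y_\hbar(z)=Y(z)F_{1,2},\qquad \mathcal S(z)=F_{1,2}^{-1}F_{2,1},$$
*together with the original $T$ and $\mathbf 1$, make $V[[\hbar]]$ a quantum vertex algebra.*

*Proof.* Unitarity is clear, and (F1) gives the vacuum axioms. Apply (F2) with $\mathbf 1$ in slot $j$, and use (F1) and $Y(u,z)\mathbf 1=e^{zT}u$. The term linear in $z_{ij}$ shows that $F_{1,2}$ commutes with $T\otimes1+\partial_{z_1}$ and with $1\otimes T+\partial_{z_2}$. This gives the translation and shift axioms.

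Put $F_{ijk}=F_{ij,k}F_{i,j}=F_{i,jk}F_{j,k}$ and $\mathcal S_{ij}=F_{i,j}^{-1}F_{j,i}$. Then
$$F_{ijk}\mathcal S_{ij}=F_{jik},\qquad F_{ijk}\mathcal S_{jk}=F_{ikj}.$$
Hence $\mathcal S_{12}\mathcal S_{13}\mathcal S_{23}=F_{123}^{-1}F_{321}=\mathcal S_{23}\mathcal S_{13}\mathcal S_{12}$. The hexagon follows from (F2):
$$\mathcal S_{23}Y_{12}F_{1,2}=Y_{12}F_{12,3}^{-1}F_{3,12}F_{1,2}=Y_{12}F_{1,2}F_{123}^{-1}F_{312}=Y_{12}F_{1,2}\mathcal S_{23}\mathcal S_{13}.$$

For locality, set $z_3=0$ and work modulo $\hbar^m$. By [FBZ, §3.2], the maps $Y_{13}Y_{23}$, $Y_{23}Y_{13}$ and $Y_{23}Y_{12}$ are three expansions of one $R_{123}$-linear map
$$\Psi:V_{123}\to V[[z_1,z_2]][z_1^{-1},z_2^{-1},z_{12}^{-1}].$$
Let $f=\Psi F_{213}(u\otimes v\otimes w)$. By (F2), the two series in the locality axiom are the first two expansions of $f$. The third expansion is
$$Y_\hbar(z_2)\bigl(Y(z_{12})F_{2,1}(u\otimes v)\otimes w\bigr).$$
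Its pole order in $z_{12}$ is at most some $n$ independent of $w$. Therefore $z_{12}^nf\in V[[z_1,z_2]][z_1^{-1},z_2^{-1}]$, and the first two expansions of $z_{12}^nf$ coincide. ∎

## 3. Proof of Theorem A

### 3.1. A bicomodule

Let $M=V^0(\mathfrak d)$, $M'=V^{-\kappa}(\mathfrak d)$ and $N=V\otimes M'$. The diagonal currents on $N$ have level zero. Identify $V$ with $V\otimes\mathbf 1\subset N$. The vacuum-preserving module maps
$$\Delta:M\to M\otimes M,\qquad \Delta':M'\to M'\otimes M,\qquad \epsilon:M\to\mathbb C$$
are vertex algebra homomorphisms.

On a product of two smooth modules put $\omega=\sum_{a,\,n\in\mathbb Z}x_{a,n}\otimes x^a_{-n-1}$. Let $\Phi$ be the associator. Recall that $\log\Phi$ is a Lie series with no linear term. Put $\phi=\Phi(-\hbar\omega_{12},-\hbar\omega_{23})$.

**Lemma 2.** *There are $\mathfrak d[t^{\pm1}]$-equivariant vertex algebra homomorphisms $\delta_R:N\to(N\otimes M)[[\hbar]]$ and $\delta_L:N\to(M\otimes N)[[\hbar]]$, natural in $V$, such that $(1\otimes\epsilon)\delta_R=1=(\epsilon\otimes1)\delta_L$ and*
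$$\begin{aligned}\phi\,(\delta_R\otimes1)\delta_R&=(1\otimes\Delta)\delta_R,\\ \phi\,(\delta_L\otimes1)\delta_R&=(1\otimes\delta_R)\delta_L,\\ \phi\,(\Delta\otimes1)\delta_L&=(1\otimes\delta_L)\delta_L.\end{aligned}\tag{4}$$
*For $v\in V$ we have, modulo $\hbar^2$,*
$$\delta_Rv=v\otimes\mathbf 1,\qquad \delta_Lv=\mathbf 1\otimes v-\frac\hbar2\sum_{a,\,n\ge0}x_{a,-n-1}\mathbf 1\otimes x^a_nv.\tag{5}$$
*If $\mathfrak d[t]v=0$, then (5) holds exactly.*

*Proof.* Define $K\in\operatorname{End}\mathfrak d$ by $(Kx,y)=\kappa(x,y)$. It is self-adjoint and commutes with the adjoint action. Hence $\tilde{\mathfrak d}=\mathfrak d[t^{\pm1}]\oplus\mathbb Cc\oplus\mathbb CD$ is a Lie superalgebra, with $c$ central and
$$[x_m,y_n]=[x,y]_{m+n}+m\delta_{m+n,0}\kappa(x,y)c,\qquad [D,x_n]=-n(Kx)_{n-1}.$$
The operator $\omega$ commutes with $D\otimes1+1\otimes D$, and
$$[y_m\otimes1+1\otimes y_m,\omega]=m\bigl(c\otimes(Ky)_{m-1}+(Ky)_{m-1}\otimes c\bigr).$$
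So the symmetric tensor $\Omega=c\otimes D+D\otimes c-\omega$ is invariant. By Drinfeld's theorem ([Dr]; see [Še, §4] for this form), smooth $\tilde{\mathfrak d}$-modules form a braided monoidal category over $\mathbb C[[\hbar]]$. Its associativity constraint is $\Phi(\hbar\Omega_{12},\hbar\Omega_{23})$ and its braiding is $\beta=\mathrm{flip}\circ e^{\hbar\Omega/2}$.

The spaces $M$ and $M'$ are objects, with $D\mathbf 1=0$ and with $c=0$ and $c=-1$ respectively. They are generated by their vacua, and $\Omega(\mathbf 1\otimes\mathbf 1)=0$. Checking the axioms on the vacuum shows that $M$ is a cocommutative coalgebra in this category and that $M'$ is a right $M$-comodule.

The operator $D$ need not act on $V$, so we use the smooth induced module $\tilde V=\mathbb C[D]\otimes V\supset V$, with $c=1$. Then $\tilde V\otimes M'$ is a right comodule via
$$\delta_R=\Phi(\hbar\Omega_{12},\hbar\Omega_{23})^{-1}(1\otimes\Delta').$$
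A right comodule over a cocommutative coalgebra becomes a bicomodule with $\delta_L=\beta\delta_R$. Indeed, omitting associativity constraints, naturality of $\beta$ and $\beta\Delta=\Delta$ give
$$(1\otimes\delta_R)\delta_L=(\beta\otimes1)(1\otimes\Delta)\delta_R=(\delta_L\otimes1)\delta_R.$$
Applying $1\otimes\beta$ gives $(1\otimes\delta_L)\delta_L=(\Delta\otimes1)\delta_L$. On level zero modules $\Omega=-\omega$, so restoring the constraints yields (4).

It remains to restrict to $N$. The sum $\Omega_{12}+\Omega_{13}+\Omega_{23}$ commutes with each $\Omega_{ij}$. In the formula for $\delta_R$ we may therefore replace $\Omega_{12}$ by $-\Omega_{13}-\Omega_{23}$. Now
$$\Omega_{13}=D_3-\omega_{13},\qquad \Omega_{23}=-D_3-\omega_{23}$$
preserve $V\otimes M'\otimes M$. They are derivations of this vertex algebra, because $\omega$ is the zero mode of the field $\sum_a x_a(z)\otimes x^a(z)$, and because $[D,x(z)]=Y(Dx_{-1}\mathbf 1,z)$ for the generating fields of $M$. Hence $\Phi$ acts by a vertex algebra automorphism, as does $e^{-\hbar\omega/2}$ on $N\otimes M$. So $\delta_R$ and $\delta_L$ restrict to homomorphisms on $N$.

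Formula (5) follows from $\Phi=1+O(\hbar^2)$. If $\mathfrak d[t]v=0$, then $\Omega_{13}$ and $\Omega_{23}$ kill $v\otimes\mathbf 1\otimes\mathbf 1$, which gives the last claim. ∎

### 3.2. Coinvariants

Expand $r(t-s)=\sum_{a,\,n\ge0}e_{a,n}(t)\otimes x^as^n$, so that $e_{a,n}\in x_at^{-n-1}+\mathfrak d[[t]]$. Put
$$\mathfrak L_I=\bigoplus_{i\in I}\mathfrak d\otimes R_I((t_i)),\qquad \mathfrak L_I^+=\bigoplus_{i\in I}\mathfrak d\otimes R_I[[t_i]].$$
Let $\mathfrak m_I$ be the $R_I$-span of the elements $e^p_{a,n}=(e_{a,n}(z_{ip}+t_i))_{i\in I}$, for $p\in I$. Their polar parts show that they form a basis of $\mathfrak m_I$ and that $\mathfrak L_I=\mathfrak m_I\oplus\mathfrak L_I^+$.

The space $\mathfrak m_I$ is a subalgebra. To see this, write the Yang–Baxter equation as
$$(s-s')[r^{12}(t-s),r^{13}(t-s')]=-[r^{12}(t-s)+r^{13}(t-s'),\,(s-s')r^{23}(s-s')].$$
Expand at $s=z_p$ and $s'=z_q$. The right side has coefficients in $\mathfrak m_I\otimes\mathfrak d\otimes\mathfrak d$, and multiplication by $s-s'$ is injective on power series with coefficients in $\mathfrak L_I/\mathfrak m_I$.

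Set $M^0=\mathbb C\mathbf 1$ and $N^0=V$. For $P\in\{M,N\}$, the space $P^0$ is a $\mathfrak d[t]$-stable vertex subalgebra, and $P=\operatorname{Ind}_{\mathfrak d[t]}^{\mathfrak d[t^{\pm1}]}P^0$. For $N$ this is the tensor identity for induced modules.

Given $P_i\in\{M,N\}$ for $i\in I$, put $P_I=\bigotimes_iP_i\otimes R_I$, and define $P_I^0$ likewise. By PBW, $P_I=U(\mathfrak m_I)\otimes_{R_I}P_I^0$. Let
$$\pi:P_I\to P_I^0$$
be the projection with kernel $\mathfrak m_IP_I$.

**Lemma 3.**

1. *If $u\in P_i^0$ is $\mathfrak d[t]$-invariant, then $\pi(u\otimes y)=u\otimes\pi(y)$ for $y\in P_{I\setminus i}$.*
2. *If $P_i=P_j$, then $\pi Y_{ij}=Y_{ij}\pi$.*
3. *For two families $P,Q$, let $\omega^{(p)}$ be $\omega$ acting on $P_p\otimes Q_p$. Then $(\pi\otimes\pi)\sum_p\omega^{(p)}=0$ on $P_I\otimes_{R_I}Q_I$.*

*Proof.* (1) For $p\ne i$, the $i$-th component of $e^p_{a,n}$ is regular, so it kills $u$.

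(2) Both sides agree on $P_I^0$. By (1) and (2) of §1.1,
$$Y_{ij}e^p_{a,n}=e^p_{a,n}Y_{ij}\quad(p\ne i),\qquad Y_{ij}e^i_{a,n}=\sum_{m\ge0}\binom{n+m}{m}z_{ij}^m\,e^j_{a,n+m}Y_{ij}.$$
So both sides kill $\mathfrak m_IP_I$.

(3) We have
$$\sum_p\omega^{(p)}=\sum_{p,a,\,n\ge0}e^p_{a,n}\otimes x^at_p^n+\text{flip}.$$
Indeed, by unitarity the $(i,p)$ component of the right side is the difference of the expansions of $r(z_{ip}+t_i-t_p')$ in powers of $t_p'$ and in powers of $t_i$. This difference is zero for $i\ne p$, and is $C$ times the delta function for $i=p$. The sum is finite on each vector, and each term has a leg in $\mathfrak m_I$. ∎

### 3.3. The twist

Let $I=A\sqcup B$. Apply $\delta_R$ in the slots of $A$ and $\delta_L$ in the slots of $B$. This gives an $\mathfrak L_I$-equivariant map $\delta_{A,B}:N_I\to P_I\otimes_{R_I}Q_I$, where $(P_i,Q_i)$ is $(N,M)$ on $A$ and $(M,N)$ on $B$. Since $P_I^0\otimes_{R_I} Q_I^0=V_I$, there is a unique operator $J_{A,B}$ on $V_I[[\hbar]]$ with
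$$J_{A,B}\,\pi=(\pi\otimes\pi)\,\delta_{A,B}.$$
It equals $1$ modulo $\hbar$. We show that $F=J^{-1}$ is a twist.

**(F1).** On $M_I$ we have $\pi=\epsilon^{\otimes I}$, so the counit identities give $J_{I,\emptyset}=J_{\emptyset,I}=1$. The insertion rule follows from Lemma 3(1) and the last claim of Lemma 2. It holds for every $\mathfrak d[t]$-invariant vector in place of $\mathbf 1$.

**(F2).** The map $\delta_{A,B}$ intertwines the operators $Y_{ij}$, because the same vertex algebra homomorphism is applied in slots $i$ and $j$. So does $\pi\otimes\pi$, by Lemma 3(2). Thus (F2) holds for $J$, and hence for $F$.

**(F3).** Write $\boxtimes$ for the product over slots. On $N\otimes N\otimes M\otimes R_{123}$ we have
$$J_{1,2}\pi=(\pi\otimes\pi)(\delta_R\boxtimes\delta_L\boxtimes\Delta).$$
Indeed, both sides factor through $\pi$, and they agree on $V\otimes V\otimes\mathbf 1$ by Lemma 3(1). This and its analogue for $J_{2,3}$ give
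$$J_{1,2}J_{12,3}\,\pi=\pi^{\otimes3}\bigl[(\delta_R\otimes1)\delta_R\boxtimes(\delta_L\otimes1)\delta_R\boxtimes(\Delta\otimes1)\delta_L\bigr],$$
$$J_{2,3}J_{1,23}\,\pi=\pi^{\otimes3}\bigl[(1\otimes\Delta)\delta_R\boxtimes(1\otimes\delta_R)\delta_L\boxtimes(1\otimes\delta_L)\delta_L\bigr].$$
By (4), the two brackets differ by left multiplication by $\phi\boxtimes\phi\boxtimes\phi$. Since $\Phi$ is group-like, this operator is
$$\Phi\Bigl(-\hbar\sum_p\omega^{(p)}_{12},\,-\hbar\sum_p\omega^{(p)}_{23}\Bigr).$$
By Lemma 3(3), only its constant term survives $\pi^{\otimes3}$. Taking inverses gives (F3).

Lemma 1 now yields a quantum vertex algebra, natural in $V$. To compute its classical limit, note that $\pi\bigl(e^2_{a,n}(u\otimes\mathbf 1)\bigr)=0$ gives
$$\pi(u\otimes x_{a,-n-1}\mathbf 1)=-e_{a,n}(z+t)u.$$
By (5), $J_{1,2}=1+\frac\hbar2s_r(z)+O(\hbar^2)$. Unitarity of $r$ then gives $\mathcal S=J_{1,2}J_{2,1}^{-1}=1+\hbar s_r+O(\hbar^2)$. Finally, the insertion rule gives $Y_\hbar(u,z)=Y(u,z)$ for invariant $u$. ∎

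## 4. Proof of Theorem B

In this section $\hat\xi$ denotes the generator or operator attached to $\xi\in\mathfrak g((t))$. A superscript $[i]$ indicates a tensor slot. Identities between group-valued series mean identities for the coefficients of their logarithms.

### 4.1. The double Yangian

We recall what is needed from [AN]. Their variable $z$ is our $-z$.

To a splitting $\mathfrak q=\mathfrak a\oplus\mathfrak b$ into subalgebras, [AN, §2.1] attaches the Hopf algebra $U(\mathfrak a)\ltimes\mathcal O(\exp\hbar\mathfrak b)$. Here $\mathfrak a$ acts by left translation on $\exp\hbar\mathfrak b=\exp\hbar\mathfrak q/\exp\hbar\mathfrak a$. In terms of the generic point $n$ of this group,
$$\Delta^{\rm op}n=n^{[1]}n^{[2]},\qquad \Delta^{\rm op}\xi=\xi^{[1]}+\bigl(\operatorname{pr}_{\mathfrak a}\operatorname{Ad}(n^{[1]})^{-1}\xi\bigr)^{[2]}.$$

Let $\mathfrak p=\mathbb C\partial_t\ltimes(\mathfrak g((t))\oplus\mathbb Cc)$ be the affine algebra of $\kappa_{\mathfrak g}$. Put $\mathfrak p_+=\mathbb C\partial_t\oplus\mathfrak g[[t]]$ and $\mathfrak p_-=t^{-1}\mathfrak g[t^{-1}]\oplus\mathbb Cc$. By [AN, Theorem 1.1(2) and §2.3.2], the double is attached to the splitting
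$$\mathfrak p\times\mathfrak p=\operatorname{diag}(\mathfrak p)\oplus(\mathfrak p_-\times\mathfrak p_+).$$
Write $n=(g_-,g_+^{-1})$ and $g=g_-g_+$. One obtains $\widehat{DY}_{\hbar,\ell}(\mathfrak d)$ by dropping the generator $\partial_t$ and the $c$-coordinate of $g_-$, and setting $c=\ell c_\ell$. Here $c_\ell$ is the $\partial_t$-coordinate of $\hbar^{-1}\log g_+$.

Thus at level $c_\ell=k$ the generators are the $\hat\xi$, forming the affine algebra of level $k\ell\kappa_{\mathfrak g}$, and the supercommuting coefficients of $\hbar^{-1}\log g_\pm$. The cross relation is
$$[\hat\xi,g]=g\xi-\xi g.\tag{6}$$
The coproduct is
$$\begin{gathered}\Delta^{\rm op}g_-=g_-^{[1]}g_-^{[2]},\qquad \Delta^{\rm op}g_+=g_+^{[2]}g_+^{[1]},\qquad \Delta^{\rm op}\hat\xi=\hat\xi^{[1]}+\hat\eta^{[2]},\\ \eta=\bigl(\operatorname{Ad}(g_-^{[1]})^{-1}\xi\bigr)_++\bigl(\operatorname{Ad}(g_+^{[1]})\xi\bigr)_-.\end{gathered}\tag{7}$$
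The polynomial Yangian is generated by $\mathfrak g[t]$ and the coefficients of $\hbar^{-1}\log g_-$. The centrally extended dual Yangian is generated by $t^{-1}\mathfrak g[t^{-1}]$ and the coefficients of $\hbar^{-1}\log g_+$.

The Hopf maps $\tau_z$ and $\rho_z$ of [AN, §2.2.4] act on the generators $\mathfrak d[t^{\pm1}]$ by $\xi(t)\mapsto\xi(t-z)$ and $\xi(t)\mapsto\xi(-z+t)$, and $\rho_z(c_\ell)=0$. By the residue theorem, this means
$$\tau_zg_\pm(t)=g_\pm(t+z),\qquad \rho_zg_-(t)=g_-(t+z),\qquad \rho_zg_+(t)=g_-(z+t)^{-1}.$$
The vertex operators of $\mathcal V_{\hbar,k}(\mathfrak d)$ are [AN, Lemma 4.4]
$$\mathcal Y(b\mathbf 1,z)=\sum\tau_z(b_{(2)})\,\rho_z(S^{-1}b_{(1)}),\tag{8}$$
where $b$ lies in the dual Yangian and $S$ is the antipode.

### 4.2. The action on classical modules

For a supercommutative algebra $\mathcal K$, possibly without unit, let $G(\mathcal K)=\exp\bigl(\hbar(\mathfrak g\otimes\mathcal K)_{\bar0}[[\hbar]]\bigr)$. Suppose that $\mathcal K$ has a derivation $\partial_t$ and is a direct sum of $\partial_t$-stable subalgebras $\mathcal K_\pm$. Solving order by order in $\hbar$, each even $\theta\in\mathfrak g\otimes\mathcal K$ gives a unique factorization
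$$e^{\hbar(k\partial_t+\theta)}=g_-g_+,\qquad g_-\in G(\mathcal K_-),\quad g_+\in G(\mathcal K_+)e^{\hbar k\partial_t}.\tag{9}$$
It is natural for differential homomorphisms that respect the decomposition.

Let $W$ be a smooth affine $\mathfrak d$-module of level $\kappa$. The algebra $\mathcal A=\operatorname{Sym}(\mathfrak g^*[t^{\pm1}])$ acts on $W$. Define the $\mathfrak g$-valued field $\theta$ by
$$(f,\theta(t))=\sum_nf_nt^{-n-1}\qquad(f\in\mathfrak g^*).$$
Let $W^{(p)}$ be the subspace killed by all $f_n$ with $n\ge p$. These subspaces exhaust $W$. On $W^{(p)}$, the field $\theta$ is a Laurent series over $\mathcal A/(f_n:n\ge p)$. So (9), for the splitting into polar and regular parts, defines operators $g=g_-g_+$ on $W[[\hbar]]$.

The affine commutation relations say
$$[\hat\xi,\theta]=k\xi'+[\theta,\xi]=[k\partial_t+\theta,\xi].$$
Exponentiating gives (6). Hence $W[[\hbar]]$ is functorially a level $k$ module over the double Yangian. It reduces to $W$ modulo $\hbar$.

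**Lemma 4.** *Let $U$ be a $\mathfrak g$-module. Let $\mathfrak d[t]$ and the Yangian act on it through their projections to $\mathfrak g$ and $U(\mathfrak g)$. If $W$ is the affine module induced from $U$, then $W[[\hbar]]$ is the level $k$ double Yangian module induced from $U[[\hbar]]$.*

*Proof.* On $U$ the field $\theta$ is regular, so $g_-=1$ and the Yangian acts as stated. This gives a map from the quantum induced module to $W[[\hbar]]$. It is an isomorphism modulo $\hbar$, hence an isomorphism. ∎

For $\gamma=e^\xi$ with $\xi$ regular in $t$ and divisible by $\hbar$, put $\hat\gamma=e^{\hat\xi}$. We allow coefficients in a supercommutative algebra acting on other slots. The map $\gamma\mapsto\hat\gamma$ is multiplicative, and (6) gives
$$\hat\gamma^{-1}g\,\hat\gamma=\gamma g\gamma^{-1}.\tag{10}$$

### 4.3. The twist

Let $A$ be a set of slots. Tuples of Laurent series at the points $z_a$, $a\in A$, split into rational functions vanishing at infinity, with poles only at these points, and tuples of regular series. By (9) there is a unique such rational loop $\gamma_A(t)$ for which
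$$\gamma_A(z_a+t)^{-1}g^{[a]}(t)\quad\text{is regular at } t=0\text{ for all }a\in A.$$
Its coefficients act on the slots in $A$. For one point, $\gamma_a(t)=g_-^{[a]}(t-z_a)$. Define
$$F_{A,B}=\prod_{j\in B}\widehat{\gamma_A(z_j+t)}^{\,[j]}.\tag{11}$$

**Lemma 5.** *Put $z_1=z$ and $z_2=0$. Then*
$$g_-(t)\,Y(z)=Y(z)\,\gamma_{12}(t),\qquad g_+(t+z)\,Y(z)=Y(z)\,\gamma_{12}(z+t)^{-1}g^{[1]}(t).$$
*In the first identity $\gamma_{12}$ is expanded at infinity.*

*Proof.* Let $u,w\in V^{(p)}$. Let $H(t)\in\mathfrak g\otimes\mathcal A[z][[t]]$ be the part of $t^p(t-z)^p\theta(t)$ with nonnegative powers of $t$. Put
$$\Theta=\frac{H(t)}{t^p(t-z)^p}\in\mathfrak g\otimes\mathcal K,\qquad \mathcal K=\mathcal A[[z,t]][t^{-1},(t-z)^{-1}].$$
Let $\iota_\infty:\mathcal K\to\mathcal A((t))[[z]]$ be expansion in $z$. Let $\iota_z,\iota_0:\mathcal K\to\mathcal A((z))((t))$ be the Laurent expansions at $z$ and at $0$.

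The ring $\mathcal A((z))$ acts on $V((z))$. For $y=Y(u,z)w$, locality and associativity give
$$\theta(t)y=(\iota_\infty\Theta)y,\qquad Y(\theta(t)u,z)w=(\iota_z\Theta)y,\qquad Y(u,z)\theta(t)w=(\iota_0\Theta)y.$$
Since $\mathcal A$ is supercommutative and preserves $V^{(p)}$, these substitution rules extend to polynomials in the modes of $\theta$. They therefore apply to the factors in (9): modulo fixed powers of $\hbar$ and $z$, each coefficient involves only finitely many modes.

By Weierstrass division, $\mathcal K=\mathcal K_-\oplus\mathcal A[[z,t]]$. Here $\mathcal K_-$ consists of the fractions $q/(t(t-z))^n$ with $q\in\mathcal A[[z]][t]$ of degree less than $2n$. Factor $e^{\hbar(k\partial_t+\Theta)}=\Gamma_-\Gamma_+$ as in (9).

The map $\iota_\infty$ respects the one-point splitting. So on $y$, the operators $g_\pm$ act as $\iota_\infty\Gamma_\pm$. The pair $(\iota_z,\iota_0)$ respects the two-point splitting. So $Y(z)$ carries $\gamma_{12}$ to $\Gamma_-$, and carries $\gamma_{12}(z+t)^{-1}g^{[1]}(t)$ to $\Gamma_+(z+t)$. Comparing the two descriptions proves the lemma. ∎

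We now check that (11) is a twist.

**(F1).** On $\mathbf 1$ the field $\theta$ is regular, and $\mathfrak g[[t]]\mathbf 1=0$.

**(F2).** For $i,j\in B$, exponentiate (1). For $A=\{1,2\}$ and $B=\{3\}$, use the first identity of Lemma 5. The coefficients of $\log\gamma_{12}$ at infinity tend to zero $z$-adically. We may thus substitute $z_3+t$ for $t$ and let both sides act on slot $3$. This gives $F_{2,3}Y_{12}=Y_{12}F_{12,3}$.

**(F3).** By (10), conjugation by $F_{1,2}$ fixes $g^{[1]}$ and replaces $g^{[2]}$ by $\gamma_1g^{[2]}\gamma_1^{-1}$. The rational factor for these new data is $\gamma_1\gamma_2$, because $\gamma_1$ is regular at $z_2$ and $\gamma_2$ is regular at $z_1$. Hence
$$F_{1,2}^{-1}\,\gamma_{12}\,F_{1,2}=\gamma_1\gamma_2.\tag{12}$$
It follows that $F_{12,3}F_{1,2}=\hat\gamma_1^{[2]}\hat\gamma_1^{[3]}\hat\gamma_2^{[3]}=F_{1,23}F_{2,3}$.

So Lemma 1 applies. If $C'$ is the $\mathfrak g^*\otimes\mathfrak g$ component of $C$, then
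$$F_{1,2}=1-\frac{\hbar\, C'}{z+t_1-t_2}+O(\hbar^2).$$
Therefore $\mathcal S=1+\hbar s_{C/u}+O(\hbar^2)$.

### 4.4. Comparison with Abedin–Niu

Identity (3) is multiplicative in $b$, so it suffices to check it on generators. Write $F=F_{1,2}$. Lemma 5 and (12) give
$$g_-(t+z)Y_\hbar(z)=Y_\hbar(z)\,g_-^{[1]}(t)\,g_-^{[2]}(t+z),$$
$$g_+(t+z)Y_\hbar(z)=Y_\hbar(z)\,g_-^{[2]}(z+t)^{-1}g_+^{[1]}(t).$$
By (7), these are (3) for $g_\pm$.

For $\xi\in\mathfrak g[t^{\pm1}]$, relation (6) yields
$$g_-^{-1}[\hat\xi,g_-]=\bigl(\operatorname{Ad}(g_+)\xi-\operatorname{Ad}(g_-)^{-1}\xi\bigr)_-.$$
In the next two formulas $g_\pm$ act on slot $1$. We obtain
$$F^{-1}\hat\xi^{[1]}F=\hat\xi^{[1]}+\rho_z\bigl((\operatorname{Ad}(g_+)\xi-\operatorname{Ad}(g_-)^{-1}\xi)_-\bigr)^{[2]},$$
$$F^{-1}\rho_z(\hat\xi)^{[2]}F=\rho_z\bigl(\operatorname{Ad}(g_-)^{-1}\xi\bigr)^{[2]}.$$
Their sum is $\hat\xi^{[1]}+\rho_z(\hat\eta)^{[2]}$, with $\eta$ as in (7). Together with (2), this proves (3) for $\hat\xi$.

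Now let $V=V^\kappa(\mathfrak d)$. Lemma 4 identifies $V[[\hbar]]$ with $\mathcal V_{\hbar,k}(\mathfrak d)$ as a module. Putting $\mathbf 1$ in the first slot of (3) gives $\tau_z(b)=\sum Y_\hbar(b_{(2)}\mathbf 1,z)\rho_z(b_{(1)})$. Substituting this into (8),
$$\mathcal Y(b\mathbf 1,z)=\sum Y_\hbar(b_{(3)}\mathbf 1,z)\,\rho_z(b_{(2)}S^{-1}b_{(1)})=Y_\hbar(b\mathbf 1,z).$$

It remains to compare the braidings. Any braiding satisfies [EK, Lemma 1.2]
$$Y_\hbar(z)\mathcal S(z)(u\otimes v)=e^{zT}Y_\hbar(v,-z)u.\tag{13}$$
So it suffices to show that $Y(z):V\otimes V\otimes\mathbb C((z))\to V((z))$ is injective. Pass to the PBW associated graded algebra $\operatorname{Sym}(\mathfrak d[T])$, where the map is $u\otimes v\mapsto(e^{zT}u)v$.

The series $T^j$ and $T^je^{zT}$, for $0\le j<n$, are independent over $\mathbb C((z))$ modulo $T^{2n}$. Indeed, they form a basis of solutions of $\partial_T^n(\partial_T-z)^nf=0$. So the map is injective on polynomials in the generators $T^j\mathfrak d$ with $j<n$, for every $n$. This proves Theorem B. ∎

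## 5. The conjectures of Abedin and Niu

**Conjecture 4.19** says that, for $G$ reductive, the level one double Yangian module induced from $\mathcal O(G)$ is a quantum vertex algebra extending $\mathcal V_{\hbar,1}(T^*\mathfrak g)$.

The algebra $D_G$ of chiral differential operators contains $V^{\kappa_0+\ell\kappa_{\mathfrak g}}(T^*\mathfrak g)$. As a module it is induced from $\mathcal O(G)$ [AN, Corollary 4.17, Proposition 4.18]. Theorem B makes $D_G[[\hbar]]$ a quantum vertex algebra containing $\mathcal V_{\hbar,1}(T^*\mathfrak g)$. Lemma 4 identifies it with the required module.

**Conjectures 4.20 and 4.22** concern $\mathfrak g=\mathfrak t\ltimes\mathbb C^{0|n}$, where $\mathfrak t$ is the Lie algebra of a torus acting through a charge matrix, with $k=1$ and $\ell=-1$. Under the hypotheses of [AN, §4.3.2], the sum of spectral flows over cocharacters
$$V_B=\bigoplus_\mu\sigma^{\mu,0}V^\kappa(\mathfrak d)$$
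is a vertex algebra extension of $V^\kappa(\mathfrak d)$. It is isomorphic to the BRST reduction attached to the mirror theory [BCDN, Theorem 4.4]. For $\mathfrak d=\mathfrak{gl}(1|1)$ it is $\beta\gamma\otimes bc$ [CR]. The conjectures say that $\bigoplus_\mu\sigma^{\mu,0}\mathcal V_{\hbar,1}(\mathfrak d)$ is a quantum vertex algebra that extends $\mathcal V_{\hbar,1}(\mathfrak d)$ and quantizes $V_B$.

Spectral flow is conjugation by the loop $t^\mu$. On the double, where [AN] leaves the formula implicit, it is the usual flow on the $\hat\xi$ together with $g\mapsto t^{-\mu}gt^\mu$. The classical flow sends $k\partial_t+\theta$ to $t^{-\mu}(k\partial_t+\theta)t^\mu$. Since $g=e^{\hbar(k\partial_t+\theta)}$, the functor of §4.2 intertwines the two flows. Hence
$$V_B[[\hbar]]=\bigoplus_\mu\sigma^{\mu,0}\mathcal V_{\hbar,1}(\mathfrak d).$$
Theorem B applied to $V_B$ proves both conjectures. ∎

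## 6. Proof of Theorem C

Choose a basis of $\mathfrak{sl}_2$ with $[X_1,X_2]=X_3$ and cyclically, and let $C=\sum_a X_a\otimes X_a$. Put
$$W=S^3\mathbb C^2,\qquad E=\operatorname{Sym}(W)/\operatorname{Sym}^{\ge4}(W).$$
Let $V$ be the algebra of functions on the arc space of $\operatorname{Spec}E$, with $Y(u,z)v=(e^{zT}u)v$. Then $V=E\oplus\mathfrak a$, where $\mathfrak a=V\cdot TV$.

The Lie algebra $\mathfrak{sl}_2[t]$ acts smoothly by derivations, with $[T,x_n]=-nx_{n-1}$ and $x_nE=0$ for $n>0$. This action satisfies (1). Suppose that $(\mathcal V,Y_\hbar,\mathcal S)$ quantizes $(V,s_{C/u})$.

**Step 1: a bracket on $E$.** Since $V$ is commutative, the products $u_{(n)}v$ with $n\ge0$ in $\mathcal V$ are divisible by $\hbar$. So $\{u,v\}=\hbar^{-1}u_{(0)}v\bmod\hbar$ is well defined on $V$.

Locality and associativity [EK, Proposition 1.4] give the braided Jacobi identity. Its residue in $z_1$ is
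$$\begin{aligned}&u_{(0)}Y_\hbar(v,z_2)w-Y_\hbar(u_{(0)}v,z_2)w\\&\qquad=\operatorname{Res}_{z_1}Y_\hbar(z_2)(1\otimes Y_\hbar(z_1))\bigl(\mathcal S(z_2-z_1)(v\otimes u)\otimes w\bigr).\end{aligned}\tag{14}$$
The braiding is expanded in nonnegative powers of $z_1$. Thus only the singular part of $Y_\hbar(z_1)$ contributes, and this part is $O(\hbar)$. At order $\hbar$, (14) says that $\{u,\cdot\}$ is a derivation commuting with $T$. In particular it preserves $\mathfrak a$.

Put $c(u,v)=\sum_aX_au\cdot X_av$. For $u\in E$ and $v\in V$ we have
$$s(z)(u\otimes v)=\sum_{a,\,n\ge0}z^{-n-1}X_au\otimes(X_at^n)v.$$
The residue of (13) at order $\hbar$ therefore gives
$$\{u,v\}+\{v,u\}\equiv-c(u,v)\pmod{\mathfrak a}.\tag{15}$$
Taking $v\in\mathfrak a$ shows that $\{\mathfrak a,E\}\subset\mathfrak a$.

Next take $u,v,w\in E$, and take the residue of (14) in $z_2$ at order $\hbar^2$. The $\hbar^2$ term of $\mathcal S$ does not contribute, and we obtain
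$$\{u,\{v,w\}\}-\{v,\{u,w\}\}-\{\{u,v\},w\}\equiv\sum_aX_av\cdot\{X_au,w\}\pmod{\mathfrak a}.\tag{16}$$
Reducing modulo $\mathfrak a$ gives a bracket on $E$ that satisfies (15) and (16). By (15), it equals $P-\frac12c$ for a skew biderivation $P$ of $E$.

**Step 2: the equation for $P$.** Let $L_a$ be the Lie derivative along $X_a$, and put
$$B(u,v,w)=\sum_aX_au\cdot(L_aP)(v,w),\qquad \chi(u,v,w)=\sum_{a,b,d}\varepsilon_{abd}\,X_au\cdot X_bv\cdot X_dw.$$
Substitute $P-\frac12c$ into the difference of the two sides of (16).

- The terms quadratic in $P$ give $\sum_{\rm cyc}P(u,P(v,w))$.
- By the Leibniz rule, the terms linear in $P$ give $-\frac12\bigl(B(u,v,w)+B(v,w,u)-B(w,u,v)\bigr)$.
- In the remaining terms, the second derivatives of $u$, $v$ and $w$ combine into commutators. They contribute $-\frac14\chi$, $-\frac14\chi$ and $+\frac14\chi$ respectively.

Hence
$$\sum_{\rm cyc}\Bigl(P(u,P(v,w))-\tfrac12B(u,v,w)\Bigr)+B(w,u,v)=\tfrac14\chi(u,v,w).\tag{17}$$
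The cyclic sum and $\chi$ are totally antisymmetric, so $B$ is totally antisymmetric.

**Step 3: there is no solution.** A derivation $d$ of $E$ satisfies $4w^3\,dw=0$ for $w\in W$, so $dw$ has no constant term. Thus $P=P_1+P_2+P_3$ on $\Lambda^2W$, with $P_j:\Lambda^2W\to S^jW$.

Regard $P_j$ as a polynomial bivector field on $W^*$. The components of $B$ of degrees $2$ and $3$ show that $\sum_aX_a\otimes L_aP_j$ is totally antisymmetric for $j=1,2$.

A generic binary cubic has finite stabilizer in $SL_2$. So the vector fields $X_1,X_2,X_3$ are independent over the field $\mathbb C(W^*)$. Antisymmetry now forces
$$L_1P_j=\psi\,X_2\wedge X_3,\qquad L_2P_j=\psi\,X_3\wedge X_1,\qquad L_3P_j=\psi\,X_1\wedge X_2$$
for a rational function $\psi$ depending on $j$. Comparing coefficients of $X_1\wedge X_2$ in $[L_1,L_2]P_j=L_3P_j$ gives $2\psi=\psi$. Thus $\psi=0$, and $P_1,P_2$ are $\mathfrak{sl}_2$-equivariant.

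The module $\Lambda^2W=S^4\mathbb C^2\oplus\mathbb C$ has no summand in common with $W$ or with $S^2W=S^6\mathbb C^2\oplus S^2\mathbb C^2$. Hence $P_1=P_2=0$. For $u,v,w\in W$, the degree $3$ part of (17) then reads $\chi(u,v,w)=0$. This contradicts the independence of $X_1,X_2,X_3$. ∎
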